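# An integrable lattice model for the Pohlmeyer-reduced AdS₅×S⁵ superstring and its quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delduc, Magro and Vicedo found a modified Poisson bracket for the AdS₅×S⁵ superstring which describes its Pohlmeyer reduction and admits a lattice algebra. We construct a lattice model for this algebra, with all bosonic and fermionic degrees of freedom, and we quantize it. The classical model has explicit Lax matrices and a local time evolution. This evolution is Poisson, exists for all real data and all times, and converges to the reduced superstring. The quantum model is built on a highest weight module of $U_q(\mathfrak{osp}(4|4))$. We give its Lax operator, its commuting transfer matrices and its local evolution operator, and we show that its classical limit is the classical lattice model.

## 1 Introduction

The AdS₅×S⁵ superstring has a Lax connection [1], and its conserved charges are in involution [2]. The Poisson bracket of its Lax matrix is non-ultralocal, however, so the quantum inverse scattering method does not apply directly. Faddeev and Reshetikhin [3] overcame this difficulty for the $SU(2)$ principal chiral model in three stages. They changed the Poisson bracket, put the resulting theory on a lattice, and quantized the lattice model.

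Delduc, Magro and Vicedo carried out the first stage for the superstring in [4], building on [5]. Their modified bracket has a lattice version [6] of the type introduced in [7], and the dynamics it describes is the Pohlmeyer reduction [8]. They later quantized the exchange relations [9]. In these works the lattice Lax matrices remain abstract generators. They are not expressed through finitely many fields or operators, and there is no lattice time evolution.

Quantum light-cone lattice models are known for sine-Gordon and affine Toda theories [10, 11, 12]. Ridout and Teschner also found quantum Lax matrices for the reduced AdS₂×S² superstring [11]. In all these examples the bosonic fields take values in an abelian group. To our knowledge no such model has been constructed for AdS₅×S⁵.

This leaves two questions. Is there a lattice dynamical system behind the algebra of [4, 6]? If so, can it be quantized without losing integrability? We answer both positively, by proving the following.

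1. The lattice algebra is a Poisson bracket on explicit finite-dimensional supermanifolds of Lax matrices. Each cell carries eight bosonic and eight fermionic degrees of freedom.
2. For every lattice spacing $0<\epsilon<1$ there is a local time evolution, defined for all real data. It preserves the bracket of gauge-invariant functions and the supertrace of the monodromy. It approximates smooth solutions of the reduced superstring with error $O(\epsilon)$.
3. There is an explicit quantum Lax operator satisfying an $RLL$ relation. Its transfer matrices commute with each other and with an explicit local evolution operator.
4. The classical limit of the quantum chain is a gauge fixing of the complexified classical chain, with the same bracket and the same dynamics.

The quantum results are algebraic. We make no claim about unitarity or about the quantum continuum limit.

The four statements are proved in sections 2 to 5 respectively. Appendices A and B contain two computations used in section 4.

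## 2 Light-cone lattice Lax matrices

### 2.1 Continuum theory

We follow the conventions of [4], except that the $\mathbb Z_4$-automorphism of $\mathfrak f=\mathfrak{psu}(2,2|4)$ is denoted by $\Omega$. The group with Lie algebra $\mathfrak g=\mathfrak f^{(0)}$ is $G=Sp(2,2)\times Sp(4)$, and
$$T=\tfrac i2\,\mathrm{diag}(1,1,-1,-1,1,1,-1,-1),\qquad W=\mathrm{diag}(1,1,1,1,-1,-1,-1,-1).$$
The grading extends to $\mathfrak{gl}(4|4)$, with $1$ and $W$ in degree two. Fields are supermatrices over a finite-dimensional Grassmann algebra.

Let $\mathcal O$ be the $G$-orbit of $-2T$. It is a connected component of the set of real degree-two solutions of $P^2=-1$, because the tangent space to this set at $P\in\mathcal O$ is $[\mathfrak g,P]$. Consider
$$J_\pm(z)=a_\pm+z^{\pm1}\psi_\pm+z^{\pm2}P_\pm, \tag{2.1}$$
where $a_\pm\in\mathfrak g$, $P_\pm\in\mathcal O$, $\psi_+\in\mathfrak f^{(1)}$, $\psi_-\in\mathfrak f^{(3)}$, and $\psi_\pm$ anticommutes with $P_\pm$. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the reduced equations of motion are
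$$\partial_-J_+-\partial_+J_-+[J_+,J_-]=0. \tag{2.2}$$
They have a $G$-gauge invariance. In the gauge $P_+=-2T$ they become the equations of section 3.4 of [4], with masses scaled to $\mu_\pm=2$, through
$$a_-=\ell,\quad a_+=2A^{(0)}+\ell,\quad \psi_+=2A^{(1)},\quad \psi_-=-2A^{(3)},\quad P_-=-2g^{-1}Tg .$$
The Lax matrix of [4] is then $\mathcal L=\frac12(J_+-J_-)$.

### 2.2 Link matrices

All matrix functions of $z$ below satisfy the parity condition $L(-z)=WL(z)W$. For these we define
$$\bar L(z)=-\Omega\big(L(-iz)\big). \tag{2.3}$$
This is an involution which reverses products. It multiplies $z^kX$ by $-1$ if $X$ has degree $k$, and by $+1$ if $X$ has degree $k+2$.

For $\psi_\pm$ and $P_\pm$ as in (2.1), set
$$\Theta_\pm(z)=1\pm\epsilon z^{\pm1}\psi_\pm+z^{\pm2}\Big(\tfrac12\epsilon^2\psi_\pm^2\pm\epsilon P_\pm\sqrt{1-\tfrac14\epsilon^2\psi_\pm^4}\Big). \tag{2.4}$$
The square root is a finite series. The link matrices are $L_+=g_+\Theta_+$ and $L_-=\Theta_-g_-$ with $g_\pm\in G$. They form supermanifolds $\mathcal S_\pm$ of dimension $(28|8)$. For $g_\pm=e^{\pm\epsilon a_\pm}$ one has $L_\pm=1\pm\epsilon J_\pm+O(\epsilon^2)$.

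Apart from reality and the choice of the component $\mathcal O$, these matrices are exactly the polynomials of degree at most two in $z^{\pm1}$ such that
$$\bar L_\pm L_\pm=\varphi_\pm,\qquad \varphi_\pm=1+\epsilon^2z^{\pm4}. \tag{2.5}$$
We check this for the upper sign, the other case being identical. The constant term of (2.5) puts $g=L(0)$ in $G_{\mathbb C}$. Write $g^{-1}L=1+z\chi+z^2(Y_0+Y_2)$, with $Y_k$ of degree $k$. The orders $z,\dots,z^4$ of (2.5) are successively equivalent to
$$\chi\in\mathfrak f^{(1)},\qquad Y_0=\tfrac12\chi^2,\qquad \chi Y_2+Y_2\chi=0,\qquad Y_2^2=\tfrac14\chi^4-\epsilon^2 .$$
Since $\chi^4$ commutes with $Y_2$, this is (2.4) with $\chi=\epsilon\psi_+$.

The real form of $\mathfrak f$ is defined by $X^*=-X$, for an antilinear anti-automorphism compatible with the grading [8]. If we put $L^*(z)=L(z^*)^*$, a link matrix is real precisely when $L^*=\bar L$.

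### 2.3 Poisson bracket

Take a periodic zigzag of $2N$ light-like links, $N\ge2$, with $L^{2n}\in\mathcal S_+$ and $L^{2n-1}\in\mathcal S_-$. The monodromy is $L^{2N}\cdots L^1$. Gauge transformations act by $L^n\mapsto\gamma_{n+1}L^n\gamma_n^{-1}$ with $\gamma_n\in G$. This leaves $(16N|16N)$ phase space variables, as required for eight bosons and eight fermions.

The lattice algebra [6, 9] has the non-zero brackets
$$\begin{aligned}\{L^n_1(z),L^n_2(w)\}&=(r+\alpha)L_1^nL_2^n-L_1^nL_2^n(r-\alpha),\\ \{L_1^{n+1}(z),L_2^n(w)\}&=-L_1^{n+1}(C^{(00)}+\alpha)L_2^n ,\end{aligned}\tag{2.6}$$
together with those implied by antisymmetry. Here $\alpha$ is a skew-symmetric solution of the modified classical Yang–Baxter equation on $\mathfrak g_{\mathbb C}$, and
$$r=\frac{(1+\lambda^4)C^{(00)}+2\lambda C^{(13)}+2\lambda^2C^{(22)}+2\lambda^3C^{(31)}}{1-\lambda^4},\qquad \lambda=\frac zw. \tag{2.7}$$
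As in [9], $C$ is the Casimir of $\mathfrak{gl}(4|4)$, that is, the graded permutation. Its extra terms relative to $\mathfrak{psu}(2,2|4)$ have the identity in one tensor factor. They drop out for functions that do not depend on the scalar normalization of the Lax matrices.

We first show that (2.6) is tangent to $\mathcal S_\pm$. The terms containing $\alpha$, and those coupling neighbouring links, are left or right translations by $G_{\mathbb C}$, so they are tangent. Contracting the second tensor factor of the $r$-terms at a generic $w$ gives a variation
$$\delta L(z)=\nu(z)L(z)-L(z)\nu'(z).$$
The rational functions $\nu,\nu'$ are odd under (2.3), bounded at $0$ and $\infty$, and have simple poles at $z^4=w^4$. Hence $\overline{\delta L}\,L+\bar L\,\delta L=0$, which is the linearization of (2.5).

The pole of $\delta L$ at $z=w$ cancels because $C$ commutes with $L\otimes L$. Parity removes the pole at $-w$. The linearized equation relates $\delta L(z)$ to $\delta L(-iz)$ and removes the poles at $\pm iw$. So $\delta L$ is a polynomial of degree at most two in $z^{\pm1}$, and it is tangent to $\mathcal S_\pm$.

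On gauge-invariant functions, (2.6) agrees with the bracket
$$\{L_1^n(z),L_2^m(w)\}=\delta_{nm}\,[\,r+\alpha,L_1^nL_2^n\,]. \tag{2.8}$$
The argument is familiar from [13]. For an invariant function, the left $\mathfrak g$-derivative on link $n$ equals the right $\mathfrak g$-derivative on link $n+1$. At their common vertex, the terms other than $r$ therefore add up to
$$2\alpha-(C^{(00)}+\alpha)+(C^{(00)}-\alpha)=0$$
in (2.6), and to $\alpha-\alpha=0$ in (2.8). In particular, the supertraces of the monodromy at different values of $z$ Poisson commute.

## 3 Lattice dynamics and Pohlmeyer reduction

### 3.1 Refactorization

A time step replaces each valley of the zigzag by a peak, according to
$$L_+L_-=L'_-L'_+,\qquad L'_\pm\in\mathcal S_\pm . \tag{3.1}$$
The links are then relabelled by one unit. Defining discrete dynamics by refactorization is the method of [14]. We must show that (3.1) can be solved, and for this it suffices to treat
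$$\mathcal M=\Theta_+\Theta_-=\sum_{k=-2}^2\mathcal M_kz^k .$$

For small $\epsilon$, the matrix $\mathcal M$ is close to the identity on the unit circle. It has a unique Birkhoff factorization $\mathcal M=L'_-L'_+$ with $L'_-(\infty)=1$, which is analytic in the data. By uniqueness, the factors satisfy the parity condition. The relations $L'_+=L_-'^{-1}\mathcal M$ and $L'_-=\mathcal ML_+'^{-1}$ show that they are polynomials of degree at most two in $z^{\pm1}$.

From $\bar{\mathcal M}\mathcal M=\varphi_+\varphi_-$ we obtain
$$\varphi_-^{-1}\bar L'_-L'_-=\varphi_+\big(L'_+\bar L'_+\big)^{-1}.$$
The left side is holomorphic outside the circle and equals $1$ at infinity. The right side is holomorphic inside. Both are therefore equal to $1$, which is (2.5). Uniqueness applied to $\mathcal M^*=\bar{\mathcal M}$ shows that the factors are real.

The factors can be computed by linear algebra. Write $\bar L'_-=1+n_1z^{-1}+n_2z^{-2}$. The identity $\bar L'_-\mathcal M=\varphi_-L'_+$ says that $L'_+$ is the part of $\bar L'_-\mathcal M$ with non-negative powers of $z$. Its orders $z^{-1}$ and $z^{-2}$ read
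$$n_1\mathcal M_0+n_2\mathcal M_1=-\mathcal M_{-1},\qquad n_1\mathcal M_{-1}+n_2\mathcal M_0=\epsilon^2\mathcal M_2-\mathcal M_{-2}. \tag{3.2}$$
The entries of $\mathcal M_{\pm1}$ are nilpotent. So (3.2) has a unique solution whenever the body of $\mathcal M_0$ is invertible. Every solution of (3.1) satisfies (3.2) once normalized. It is therefore unique up to a gauge transformation at the new vertex.

### 3.2 Global existence

The body of $\mathcal M_0$ is that of $1-\epsilon^2P_+P_-$. Conjugate $P_+$ to $-2T$. The Cartan decomposition of $G$ gives $P_-=e^{\zeta}P_+e^{-\zeta}$, with $\zeta\in\mathfrak g$ anticommuting with $T$. Thus
$$1-\epsilon^2P_+P_-=1+\epsilon^2e^{-2\zeta}.$$
The eigenvalues of $\zeta$ are real in the AdS block and imaginary in the sphere block. This matrix is therefore invertible for all $0\le\epsilon<1$.

For fixed real data, the solution of (3.2) is then real-analytic in $\epsilon$ on this interval. Equations (3.1) and (2.5) and the reality conditions hold for small $\epsilon$, so they hold throughout. The new $P'_\pm$ are continuous in $\epsilon$ and tend to $P_\pm$ as $\epsilon\to0$, by (3.3) below. They therefore stay in $\mathcal O$, and the evolution can be iterated indefinitely.

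### 3.3 Poisson property

By (3.2), a gauge-invariant function of the new links is a function of the $N$ products $L'_-L'_+$. Under (2.8), a product of two links obeys (2.8) again, in either order, and products from different cells commute. Since (3.1) leaves these products unchanged, it preserves the bracket of gauge-invariant functions. It also preserves the supertrace of the monodromy.

### 3.4 Continuum limit

Choose the gauges $a_-=0$ in the continuum and $g_-=1$ on the lattice, and put $g_+=e^{\epsilon a_+}$. Let $\pi_{\ge0}$ and $\pi_{<0}$ project onto non-negative and negative powers of $z$. Since
$$L_+L_-=L_-L_+-\epsilon^2[J_+,J_-]+O(\epsilon^3),$$
the Birkhoff factors of $L_+L_-$ are
$$L'_+=L_+-\epsilon^2\pi_{\ge0}[J_+,J_-]+O(\epsilon^3),\qquad L'_-=L_--\epsilon^2\pi_{<0}[J_+,J_-]+O(\epsilon^3).$$
Reading off the fields from (2.4) gives
$$J'_+=J_+-\epsilon\,\pi_{\ge0}[J_+,J_-]+O(\epsilon^2),\qquad J'_-=J_-+\epsilon\,\pi_{<0}[J_+,J_-]+O(\epsilon^2). \tag{3.3}$$
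The remainders are analytic in $\epsilon$ and the fields. The link $L'_\pm$ is displaced from $L_\pm$ by $\epsilon\partial_\mp$, so (3.3) is a consistent discretization of (2.2).

Now take a smooth solution of (2.2) for $0\le\tau\le\tau_0$, on a circle of fixed length $2N\epsilon$. Its values at the midpoints of the links satisfy the lattice equations up to $O(\epsilon^2)$. Start the lattice evolution from these values at $\tau=0$, and let $e_m$ be the largest error after $m$ steps. By (3.3), as long as the lattice fields stay in a compact neighbourhood of the solution,
$$e_{m+1}\le(1+c\epsilon)e_m+c\epsilon^2$$
for a constant $c$. Induction gives $e_m=O(\epsilon)$ uniformly for $m\le\tau_0/\epsilon$. This is the type of estimate used in [15].

Finally, the cell matrices $L_+L_-=1+2\epsilon\mathcal L+O(\epsilon^2)$ again satisfy (2.6). The continuum limit of that algebra is the modified bracket of [4], as explained in [5, 6].

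## 4 Quantum lattice model

The quantization starts from the subalgebra $\mathfrak{osp}(4|4)$ instead of $\mathfrak g$, because the Lax operator then becomes linear in the spectral parameter. The $\mathbb Z_4$-grading is restored in section 5.

### 4.1 The site module

Let $q$ be an indeterminate and $t=q-q^{-1}$. Let $V$ be the vector module of $U_q(\mathfrak{osp}(4|4))$. Its basis $v_1,\dots,v_8$ is ordered by decreasing weight, with $v_1,v_2,v_7,v_8$ even and the others odd. We write $j'=9-j$.

The universal $R$-matrix, taken with lowering operators in its first factor, defines braidings $c_{\mathcal N,\mathcal N'}:\mathcal N\otimes\mathcal N'\to\mathcal N'\otimes\mathcal N$ for tensor products of highest weight modules. Let $S=c_{V,V}$, let $\cap$ and $\cup$ be the invariant pairing and copairing of $V$, and put $E=\cup\cap$. These satisfy the Birman–Murakami–Wenzl relations [16, 17], in particular
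$$S-S^{-1}=t(1-E),\qquad \cap S=q\,\cap,\qquad S\,\cup=q\,\cup,\qquad\cap\cup=0 . \tag{4.1}$$

For a highest weight module $\mathcal F$, the maps
$$\Lambda^+=c_{\mathcal F,V},\qquad\Lambda^-=c_{V,\mathcal F}^{-1}$$
are $8\times8$ matrices of operators on $\mathcal F$. The first is upper triangular, with lowering operators above the diagonal. The second is lower triangular, with raising operators below the diagonal. Their diagonals are mutually inverse.

We choose for $\mathcal F$ the irreducible module whose highest weight vector $v$ satisfies $\Lambda^+_{jj}v=k_jv$, where
$$k=(1,\ iq,\ iq,\ 1,\ 1,\ -iq^{-1},\ -iq^{-1},\ 1). \tag{4.2}$$
Its essential property, proved in appendix A, is
$$Q^2=1,\qquad Q=(\Lambda^+)^{-1}\Lambda^- . \tag{4.3}$$
Modules of this kind quantize conjugacy classes of ordinary orthogonal and symplectic groups [18]. Related oscillator modules of twisted quantum affine algebras appear in [19].

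### 4.2 Lax operator

The Lax operator is $\Lambda(u)=\Lambda^++u\Lambda^-$. That a quadratic identity makes a linear Lax operator possible is known for rational orthosymplectic $R$-matrices [20]. See also [21] for the reflection equation.

Define $\Lambda^{ab}=(1\otimes\Lambda^b)(\Lambda^a\otimes1)$ on $\mathcal F\otimes V\otimes V$, and abbreviate $\mathsf A=\Lambda^{-+}$, $\mathsf B=\Lambda^{+-}$. Naturality of the braiding gives
$$S\Lambda^{\pm\pm}=\Lambda^{\pm\pm}S,\qquad \cap\Lambda^{\pm\pm}=\cap,\qquad\Lambda^{\pm\pm}\cup=\cup,\qquad S\mathsf A=\mathsf BS . \tag{4.4}$$
With $\tilde Q=\Lambda^+Q(\Lambda^+)^{-1}$, it follows that
$$\cap\mathsf A=\cap(Q\otimes1),\quad \cap\mathsf B=\cap(Q^{-1}\otimes1),\quad \mathsf A\cup=(1\otimes\tilde Q^{-1})\cup,\quad\mathsf B\cup=(1\otimes\tilde Q)\cup . \tag{4.5}$$
By (4.3) we therefore have $E\mathsf A=E\mathsf B$ and $\mathsf AE=\mathsf BE$.

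We use the Baxterization of $S$ associated with the twisted affine superalgebra [21, 22],
$$\check R(x)=S+\frac{tx}{1-x}+\frac{tx}{1+x}E . \tag{4.6}$$
Set $\Lambda(u,w)=(1\otimes\Lambda(w))(\Lambda(u)\otimes1)$. We claim that
$$\check R(w/u)\,\Lambda(u,w)=\Lambda(w,u)\,\check R(w/u). \tag{4.7}$$
The terms $\Lambda^{\pm\pm}$ commute with $\check R$. For the other terms, with $x=w/u$,
$$\check R(x)(\mathsf A+x\mathsf B)-(\mathsf B+x\mathsf A)\check R(x)=x\big[S\mathsf B-\mathsf AS+t(\mathsf A-\mathsf B)+t(E\mathsf B-\mathsf AE)\big].$$
The relation $S^{-1}\mathsf B=\mathsf AS^{-1}$ and (4.1) give $S\mathsf B-\mathsf AS=t(1-E)\mathsf B-t\mathsf A(1-E)$. The bracket vanishes, which proves (4.7).

The space of states is $\mathcal F^{\otimes2N}$. Put $\xi_+=i\epsilon$ and $\xi_-=i/\epsilon$, and let $\kappa$ be a diagonal matrix with $\kappa_{j'}=\kappa_j^{-1}$. The transfer matrix is
$$\mathcal T(u)=\operatorname{Str}_V\big(\kappa\,\Lambda_{2N}(\xi_+u)\Lambda_{2N-1}(\xi_-u)\cdots\Lambda_2(\xi_+u)\Lambda_1(\xi_-u)\big), \tag{4.8}$$
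where subscripts label sites. Relation (4.7) passes to the product over sites. The matrix $\check R(x)$ is generically invertible and commutes with $\kappa\otimes\kappa$. Hence $[\mathcal T(u),\mathcal T(w)]=0$.

### 4.3 Evolution operator

For a module $\mathcal N$, let $y=q^{-1}c_{V,\mathcal N}c_{\mathcal N,V}$. Let $\operatorname{tr}a=(1\otimes\cap)(a\otimes1)(1\otimes\cup)$ be the partial quantum trace over the last factor $V$. Define operators $p_k$ on $\mathcal N$ by
$$\log\Big[1+qt\Big(\sum_{k\ge1}w^k\operatorname{tr}y^k-\frac{w^2}{1-w^2}\Big)\Big]=\sum_{k\ge1}\frac{(q^k-q^{-k})^2}{k}\,p_kw^k .$$
By naturality they commute with all module maps. We show in appendix B that
$$p_k(\mathcal N\otimes V)=p_k(\mathcal N)+y^k-y^{-k}. \tag{4.9}$$

Take $\mathcal N=\mathcal F\otimes\mathcal F$. The local evolution operator is the formal series in $\epsilon^2$
$$U=c_{\mathcal F,\mathcal F}\,\exp\sum_{k\ge1}\frac{(-\epsilon^2)^k\,p_k(\mathcal N)}{k\,(q^k+q^{-k})}. \tag{4.10}$$
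The scalar normalization of $c_{\mathcal F,\mathcal F}$ plays no role. Labelling the left and right sites by $\mathrm l$ and $\mathrm r$, we will prove that
$$U\,\Lambda_{\rm l}(\xi_+u)\Lambda_{\rm r}(\xi_-u)=\Lambda_{\rm l}(\xi_-u)\Lambda_{\rm r}(\xi_+u)\,U. \tag{4.11}$$

On $\mathcal N\otimes V$ introduce the module maps
$$Q_{\rm r}=1\otimes Q,\qquad Q_{\rm l}=(1\otimes\Lambda^+)^{-1}(Q\otimes1)(1\otimes\Lambda^+),\qquad X=Q_{\rm l}Q_{\rm r}=(qy)^{-1}.$$
Then
$$\Lambda_{\rm l}(a)\Lambda_{\rm r}(b)=c_{\mathcal N,V}\,(1+aQ_{\rm l}+bQ_{\rm r}+abX).$$
The operator $U$ is a module map, so it commutes with $c_{\mathcal N,V}$ and with $X$. It remains to find its action on $Q_\bullet$, which stands for either $Q_{\rm l}$ or $Q_{\rm r}$. By (4.3), $Q_\bullet X=X^{-1}Q_\bullet$.

The braid relation gives $c_{\mathcal F,\mathcal F}\,Q_{\rm r}\,c_{\mathcal F,\mathcal F}^{-1}=Q_{\rm l}=XQ_{\rm r}$. Since $Q_{\rm l}=XQ_{\rm r}$, conjugation by $c_{\mathcal F,\mathcal F}$ multiplies $Q_{\rm l}$ by $X$ as well. Next, $Q_\bullet$ commutes with the left side of (4.9), so
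$$[p_k(\mathcal N),Q_\bullet]=-[y^k-y^{-k},Q_\bullet]=(q^k+q^{-k})(X^k-X^{-k})\,Q_\bullet .$$
Conjugation by the exponential in (4.10) therefore multiplies $Q_\bullet$ by $(1+\epsilon^2X^{-1})/(1+\epsilon^2X)$. Altogether,
$$UQ_\bullet U^{-1}=\frac{X+\epsilon^2}{1+\epsilon^2X}\,Q_\bullet . \tag{4.12}$$
As $\xi_+/\xi_-=\epsilon^2$, this maps $\xi_+Q_{\rm l}+\xi_-Q_{\rm r}=(\xi_+X+\xi_-)Q_{\rm r}$ to $\xi_-Q_{\rm l}+\xi_+Q_{\rm r}$. This proves (4.11).

A full time step applies $U$ to every cell and then shifts the sites cyclically. The site that crosses the end of the chain is acted on by the Cartan element $\kappa$. The first operation exchanges $\xi_+$ and $\xi_-$ in (4.8). The second exchanges them back, by cyclicity of the supertrace. The time step therefore commutes with $\mathcal T(u)$.

## 5 Link with the classical lattice model

We now identify the classical limit of section 4 with the model of sections 2 and 3. Throughout this section the latter is complexified.

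### 5.1 Classical limit of one site

Let $\mathcal A\subset\operatorname{End}\mathcal F$ be the algebra generated by the entries of $\Lambda^\pm$ over the rational functions of $q^{1/2}$ regular at $1$. It is torsion-free. By (4.4), the quotient $\mathcal A_0=\mathcal A/t\mathcal A$ is supercommutative, with Poisson bracket $\{a,b\}=-t^{-1}[a,b]$.

It is a Poisson quotient of the algebra of functions on the dual Poisson supergroup [23]. The points of this supergroup are the pairs $(\Lambda^+,\Lambda^-)$ in opposite Borel subgroups of $OSp(4|4)$, with inverse diagonals. By (4.3), the spectrum of $\mathcal A_0$ lies in the locus $Q^2=1$.

Let $\mathcal Y$ be the part of this locus where both eigenspaces of $Q$ have dimension $(2|2)$. It is a finite unramified cover of an open subset of the conjugacy class $OSp(4|4)/OSp(2|2)^2$. It is thus smooth of dimension $(8|8)$. Its components are permuted transitively by left multiplication by sign matrices in the diagonal torus. Let $\Sigma$ be the component containing the diagonal point $p$ given by (4.2) at $q=1$.

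We claim that $\Sigma$ is a connected component of the spectrum of $\mathcal A_0$, so that no further relations hold on it. Using $\mathsf B=S\mathsf AS^{-1}$, any element of $\mathcal A$ can be reordered, with regular coefficients, so that the entries of $\Lambda^-$ stand on the right. Its matrix element between highest weight vectors is then regular at $q=1$, and equals there its value at $p$. Hence $p$ belongs to the spectrum.

By (4.4), the Poisson tensor at $p$ pairs the coordinates of opposite roots $\pm\beta$, with a coefficient proportional to $k^{\beta}-k^{-\beta}$. This is non-zero exactly for the roots which exchange the two eigenspaces of $Q$. The rank at $p$ is therefore $(8|8)$. A Poisson ideal vanishing at a point vanishes on the symplectic leaf through that point. This leaf lies in $\Sigma$ and has the same dimension, which proves the claim.

### 5.2 Restoring the $\mathbb Z_4$-grading

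Let $h=\mathrm{diag}(1,1,0,0,0,0,-1,-1)$, and let $X^\vee$ be the adjoint of a matrix $X$ for the form $\cap$ at $q=1$. The map $X\mapsto-i^hX^\vee i^{-h}$ is minus the adjoint for a form which is antisymmetric on each $4\times4$ block. After a constant change of basis it is $\Omega$. Define
$$L(z)=z^h\,\Lambda(\xi z^2)\,z^{-h}=g+z\chi+\xi z^2\tilde g . \tag{5.1}$$
This is a polynomial of degree two because $\Lambda^\pm$ are triangular. At $q=1$,
$$\bar LL=z^h(\Lambda^+-\xi z^2\Lambda^-)^\vee(\Lambda^++\xi z^2\Lambda^-)z^{-h}.$$
So $\bar LL=1-\xi^2z^4$ is equivalent to $\Lambda^\pm\in OSp(4|4)$ together with $Q^2=1$. For a point of $\mathcal Y$, section 2.2 then shows that $L\in\mathcal S_+$ when $\xi=\xi_+$, and that $i\epsilon z^{-2}L\in\mathcal S_-$ when $\xi=\xi_-$. The multiplicities $(2|2)$ select the orbit $\mathcal O$.

Conjugation by $z^h$ only redistributes matrix entries. Order the two blocks as $(7,8,1,2)$ and $(3,4,5,6)$, and let $B_\pm\subset G_{\mathbb C}$ be the upper and lower triangular Borel subgroups. Then (5.1) identifies $\mathcal Y$ with the link matrices for which $g\in B_+$ and $\tilde g\in B_-$ have inverse diagonals.

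To compute the bracket, write $CS=1+tr_0+O(t^2)$ and $E_0=E|_{q=1}$. Then (4.6) gives
$$C\check R(x)=1+t\Big(r_0+\sum_{n\ge1}x^n\big(C-(-1)^nE_0\big)\Big)+O(t^2). \tag{5.2}$$
Here $r_0$ is the standard $r$-matrix of $\mathfrak{osp}(4|4)$. The tensors $\frac12(C\mp E_0)$ are the parts of $C$ in $\mathfrak{osp}(4|4)$ and in its complement. The coefficient of $t$ is thus the Cartan part of the Casimir plus twice the sum over the positive roots of the twisted loop algebra.

Put $x=w^2/z^2$ and conjugate by $z^h\otimes w^h$. A root with loop degree $n$ and $h$-weight $m$ acquires the factor $(w/z)^{2n+m}$, and it has $\mathbb Z_4$-degree $2n+m$. The positive roots with $2n+m=0$ are those of $B_+$. The coefficient of $t$ becomes
$$C^{(00)}-\alpha+2\sum_{j\ge1}(w/z)^jC^{(-j,\,j)}=-(r+\alpha),$$
where $\alpha$ is the standard solution associated with $B_\pm$. The classical limit of (4.7) is therefore exactly (2.8).

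### 5.3 Gauge fixing and dynamics

Write each link of a classical configuration in the form (5.1), after rescaling those in $\mathcal S_-$. The matrices $g_n$ and $\tilde g_n$ define two $G_{\mathbb C}$-connections on the circle. For each connection, choose a Borel subgroup containing the holonomy and transport it along the chain.

On an open dense set of configurations, the two Borel subgroups can be chosen opposite at every vertex. Indeed this holds near diagonal configurations with regular holonomies, and the configuration space is irreducible. A gauge transformation then gives $g_n\in B_+$ and $\tilde g_n\in B_-$.

A further diagonal gauge transformation multiplies the product of the diagonals of $g_n$ and $\tilde g_n$ by $\gamma_{n+1}^2\gamma_n^{-2}$. Choosing the $\gamma_n$ successively, with suitable signs, we bring $L^1,\dots,L^{2N-1}$ into $\Sigma$. The last link then lies in $\kappa\Sigma$ for some diagonal $\kappa$.

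The classical limits of the quantum chains, for all $\kappa$, therefore meet the generic gauge orbit. Their bracket is (2.8), which agrees with the lattice algebra (2.6) on gauge-invariant functions. Their transfer matrix is the supertrace of the classical monodromy, up to a scalar factor.

Finally, the evolved operators $Q'_\bullet=U^{-1}Q_\bullet U$ are given by the inverse of (4.12), a formula with no explicit dependence on $q$. At $q=1$ they refactorize the two-site monodromy as
$$c_{\mathcal N,V}(1+\xi_-uQ'_{\rm l})(1+\xi_+uQ'_{\rm r}).$$
On an open dense set, the Gauss decomposition of $Q'_{\rm r}$ turns this into a product of two matrices from $\mathcal Y$. By the uniqueness shown in section 3.1, the result is the classical time step (3.1).

## 6 Conclusion

The lattice algebra of [4, 6] is realized by a lattice model with the full field content of the reduced superstring. Its real dynamics is global and has the correct continuum limit. The model has a quantization with Lax operator (5.1), commuting transfer matrices (4.8) and local evolution operator (4.10). This supplies the lattice and quantization stages of the Faddeev–Reshetikhin procedure for AdS₅×S⁵.

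We quantized in a triangular gauge, where the exchange relations are ultralocal. We have not built a representation of the gauge-covariant braided algebra of [9]. We have also not constructed an inner product making $U$ unitary, diagonalized the transfer matrix, or taken the quantum continuum limit. These steps would be needed to compare the spectrum with that of the quantum superstring.

## A Proof of $Q^2=1$

For an operator $\Phi$ on $\mathcal F\otimes V$, let $\langle\Phi\rangle\in\operatorname{End}V$ be its matrix element between highest weight vectors of $\mathcal F$.

A module map $\Phi$ with $\langle\Phi\rangle=0$ vanishes. Indeed, $(\Phi\otimes1)(v\otimes\cup)$ is a singular vector of $\mathcal F\otimes V\otimes V$. If it is non-zero, its components of maximal weight in $\mathcal F$ are singular, hence proportional to $v$ by irreducibility. This contradicts $\langle\Phi\rangle=0$. So the vector is zero, and $\Phi=0$ because $v$ generates $\mathcal F$. It therefore suffices to prove $\langle Q\rangle=\langle Q^{-1}\rangle$.

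Triangularity gives $\langle Q\rangle=D=\mathrm{diag}(d_j)$, with
$$d_j=k_j^{-2}=(1,\,-q^{-2},\,-q^{-2},\,1,\,1,\,-q^2,\,-q^2,\,1).$$
Applying $\cap$ to $S\mathsf A=\mathsf BS$ and using (4.5), we find $q\cap(Q\otimes1)=\cap(Q^{-1}\otimes1)S$. Hence $\langle Q^{-1}\rangle=D$ provided the covector $\phi=\cap(D\otimes1)$ satisfies $\phi S=q\phi$.

This covector is supported on the zero weight space. Take the basis $e_j\propto v_j\otimes v_{j'}$ with $\cap e_j=1$, so that $\phi(e_j)=d_j$. Then $\cup=\sum_j\gamma_je_j$, where the $\gamma_j$ are the weights of the quantum supertrace [17],
$$\gamma=(q^2,\,q^4,\,-q^4,\,-q^2,\,-q^{-2},\,-q^{-4},\,q^{-4},\,q^{-2}).$$

By triangularity of the universal $R$-matrix, $Se_j$ involves only the $e_l$ with $l\le j'$, and $S^{-1}e_j$ only those with $l\ge j'$. By (4.1), the coefficient of $e_l$ in $Se_j$ is therefore $t(\delta_{lj}-\gamma_l)$ for $l<j'$. The coefficient of $e_{j'}$ is fixed by $\cap S=q\,\cap$. This gives
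$$(\phi S-q\phi)(e_{m'})=q^{\pm1}(d_m-d_{m'})+t\sum_{l<m}\gamma_l(d_m-d_l),$$
with the upper sign for $m\le4$.

Note that $\gamma_1+\gamma_4=\gamma_2+\gamma_3=\gamma_6+\gamma_7=0$. There are three cases.

- For $m=1,4,5,8$, both terms vanish.
- For $m=2,3$, the expression is $q(q^2-q^{-2})-t(q^2+1)=0$.
- For $m=6,7$, it is $q^{-1}(q^{-2}-q^2)+t(1+q^{-2})=0$.

This proves (4.3).

## B Central elements

Equation (4.9) is the logarithm of a recursion due to Beliakova and Blanchet [24]. We derive it in our conventions, starting from an identity used in [25].

On $\mathcal N\otimes V\otimes V$, the operator $y'=SyS$ is the $y$ of $\mathcal N\otimes V$. It commutes with $y$. For any series $a$ in $y^{\pm1}$, naturality and (4.1) give
$$Eyy'=yy'E=E,\quad \operatorname{tr}S=q^{-1},\quad\operatorname{tr}E=1,\quad EaE=(\operatorname{tr}a)E,\quad\operatorname{tr}(SaS^{-1})=\operatorname{tr}a .$$

Let $\Gamma=wy/(1-wy)$, and define $\Gamma'$ and $\tilde\Gamma$ in the same way from $y'$ and $y^{-1}$. Put $\theta=\operatorname{tr}\Gamma$ and $\theta'=\operatorname{tr}\Gamma'$. Clearing denominators and using (4.1), one checks
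$$S\Gamma=\Gamma'S^{-1}-t\,\Gamma'(1-E)\Gamma, \tag{B.1}$$
as well as the same identity with all products reversed. Multiplying these by $E$ gives
$$S\Gamma E=\eta E,\qquad E\Gamma S=E\eta,\qquad\eta=\tilde\Gamma(q^{-1}+t\theta-t\Gamma).$$
The trace of (B.1), combined with (4.1), gives
$$\operatorname{tr}(\Gamma'S)=q^{-1}\Gamma+t(1+\Gamma)(\theta'-\tilde\Gamma).$$
Multiplying (B.1) by $S$ on the right and taking the trace gives
$$\theta+tq^{-1}\Gamma-t\eta=\theta'-t\,\Gamma\operatorname{tr}(\Gamma'S)+t\,\tilde\Gamma\eta .$$

Substitute the two previous expressions, and use $(1-w^2)\Gamma\tilde\Gamma=w^2(1+\Gamma+\tilde\Gamma)$. The result is
$$(\theta'+\theta_0)\big(1-t^2\Gamma(1+\Gamma)\big)=(\theta+\theta_0)\big(1-t^2\tilde\Gamma(1+\tilde\Gamma)\big),\qquad \theta_0=\frac1{qt}-\frac{w^2}{1-w^2}.$$
Since
$$1-t^2\Gamma(1+\Gamma)=\frac{(1-q^2wy)(1-q^{-2}wy)}{(1-wy)^2},$$
multiplying by $qt$ and taking logarithms yields (4.9).

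## References

[1] I. Bena, J. Polchinski, R. Roiban, hep-th/0305116.

[2] M. Magro, arXiv:0810.4136.

[3] L. Faddeev, N. Reshetikhin, Ann. Phys. 167 (1986) 227.

[4] F. Delduc, M. Magro, B. Vicedo, *Alleviating the non-ultralocality of the AdS₅×S⁵ superstring*, arXiv:1206.6050.

[5] F. Delduc, M. Magro, B. Vicedo, arXiv:1204.0766.

[6] F. Delduc, M. Magro, B. Vicedo, arXiv:1204.2531.

[7] L. Freidel, J.-M. Maillet, Phys. Lett. B262 (1991) 278; M. Semenov-Tian-Shansky, A. Sevostyanov, hep-th/9509029.

[8] M. Grigoriev, A. Tseytlin, arXiv:0711.0155; A. Mikhailov, S. Schäfer-Nameki, arXiv:0711.0195.

[9] F. Delduc, M. Magro, B. Vicedo, *Generalized sine-Gordon models and quantum braided groups*, arXiv:1212.0894.

[10] L. Faddeev, A. Volkov, hep-th/9710039.

[11] D. Ridout, J. Teschner, arXiv:1102.5716.

[12] C. Meneghelli, J. Teschner, arXiv:1504.04572.

[13] V. Fock, A. Rosly, math/9802054.

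[14] J. Moser, A. Veselov, Commun. Math. Phys. 139 (1991) 217; for a related lattice model see Ž. Krajnik, E. Ilievski, T. Prosen, arXiv:2003.05957.

[15] A. Bobenko, D. Matthes, Yu. Suris, St. Petersburg Math. J. 17 (2006) 39.

[16] G. Lehrer, H. Zhang, R. Zhang, arXiv:1602.04885, Proposition 4.2.

[17] K. Hong, A. Tsymbaliuk, arXiv:2408.16720.

[18] A. Mudrov, arXiv:1110.2630; T. Ashton, A. Mudrov, arXiv:1502.02392.

[19] A. Kuniba, M. Okado, Commun. Math. Phys. 334 (2015) 1219.

[20] J. Fuksa, A. Isaev, D. Karakhanyan, R. Kirschner, arXiv:1612.04713.

[21] A. Isaev, O. Ogievetsky, math-ph/0510078.

[22] M. Gould, Y.-Z. Zhang, math/9905021.

[23] M. Semenov-Tian-Shansky, Publ. RIMS 21 (1985) 1237.

[24] A. Beliakova, C. Blanchet, Math. Ann. 321 (2001) 347.

[25] Z. Daugherty, A. Ram, R. Virk, arXiv:1105.4207.
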